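\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\wt}{{\tt wt}}
\newcommand{\RP}{{\tt RP}}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\pagestyle{plain}

\title{Schubert polynomials, Catalan numbers, and Stanley's counting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

R.~P.~Stanley \cite[Section~4]{Stanley} asked how many permutations have a Schubert polynomial of a given size. We find the form and the asymptotics of the answer for each fixed size, and we give an estimate that holds for all sizes at once.

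The \emph{Schubert polynomials} $\mathfrak S_w$, $w\in S_n$, were introduced by A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}. The longest permutation is assigned the monomial $\prod_i x_i^{n-i}$, and the others are obtained from the rule
\[\mathfrak S_{ws_i}=\frac{\mathfrak S_w-s_i\mathfrak S_w}{x_i-x_{i+1}}\qquad\text{when } w(i)>w(i+1).\]
We measure size by $\nu_w:=\mathfrak S_w(1,\ldots,1)$. This is the number of reduced pipe dreams of $w$, and also the degree of its matrix Schubert variety. It lies between $1$ and $2^{\binom n2}$. Put
\[f_d(n):=\#\{w\in S_n:\nu_w=d\}\quad\text{and}\quad F(n,m):=\#\{w\in S_n:\nu_w\leq 2^m\}.\]

Let $\eta_w$ be the number of $132$-patterns in $w$. Since $\nu_w=1$ exactly when $\eta_w=0$ \cite[Ch.~4]{Macdonald}, $f_1(n)$ is the Catalan number $\Cat_n=\frac1{n+1}\binom{2n}{n}$. A.~Weigandt \cite{Weigandt} proved the \emph{$132$-bound} $\nu_w\geq\eta_w+1$ and deduced Stanley's conjecture that $\nu_w=2$ exactly when $\eta_w=1$. By a formula of M.~B\'ona \cite{Bona98}, it follows that $f_2(n)=\binom{2n-3}{n-3}$. Stanley considered a nice result for general $d$ unlikely.

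Our first theorem covers the whole range between $\Cat_n$ and $n!$ with one expression.

\begin{theorem}[The distribution of $\nu_w$]
\label{theorem:distribution}
Let $m$ and $n$ be integers with $1\leq m\leq n^2$ and $n\geq 1$, and put $\mu=\min(m,n)$. Then
\[2^{-8\mu}\,\Cat_n\binom{n+m}{n}\ \leq\ F(n,m)\ \leq\ 2^{11\mu}\,\Cat_n\binom{n+m}{n}.\]
\end{theorem}

For a fixed value $d$ we can be much more precise. The growth of $f_d(n)$ is governed by the prime factorization of $d$.

\begin{theorem}[Fixed values of $\nu_w$]
\label{theorem:fixed}
For each $d\geq1$ there is a rational function $R_d$ over $\mathbb Q$ so that $f_d(n)=R_d(n)\Cat_n$ for all large $n$. Moreover, there are positive rational numbers $\kappa_p$, one for each prime $p$, so that if $d=\prod_p p^{\alpha_p}$ then
\[f_d(n)\sim\Cat_n\,\prod_p\frac{(\kappa_pn)^{\alpha_p}}{\alpha_p!}\qquad\text{as } n\to\infty.\]
\end{theorem}

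Both $R_d$ and $\kappa_p$ are given by a finite computation. For instance, $\kappa_2=1/8$, $\kappa_3=3/16$, and $f_3(n)=2\binom{2n-4}{n-4}+2\binom{2n-5}{n-4}$.

Theorem~\ref{theorem:distribution} needs a lower bound for $\nu_w$ that can be exponentially large. Call a connected component of the Rothe diagram of $w$ an \emph{island} if it does not contain the box $(1,1)$. Let $h(C)$ be the number of rows that an island $C$ meets, and let $\ess(w)$ be the number of essential boxes that lie in islands.

\begin{theorem}[The island bound]
\label{theorem:island}
For any $w\in S_n$,
\[\nu_w^2\geq\prod_{C}\bigl(h(C)+1\bigr)\qquad\text{and}\qquad\nu_w^2\geq2^{\ess(w)},\]
where the product is over all islands of $w$.
\end{theorem}

Thus a matrix Schubert variety of degree $d$ is defined by coordinate equations together with at most $2\log_2d$ further rank conditions. Theorem~\ref{theorem:distribution} has the following consequences.

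\begin{corollary}
\label{cor:main}
\begin{enumerate}[label=(\Roman*)]
\item There are absolute constants $c_1,c_2>0$ so that if $w\in S_n$ is uniformly random and $1/n\leq\epsilon\leq1$, then
\[(c_1\epsilon)^n\leq\mathbb P\bigl(\nu_w\leq2^{\epsilon n^2}\bigr)\leq(c_2\epsilon)^n.\]
\item For every $s>0$, the limit of $\bigl(\sum_{w\in S_n}\nu_w^{-s}\bigr)^{1/n}$ exists and is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
(I) For $n\leq m\leq n^2$ we have $(m/n)^n\leq\binom{n+m}{n}\leq(2em/n)^n$. Also $1\leq\Cat_n\leq4^n$ and $(n/e)^n\leq n!\leq n^n$. Apply Theorem~\ref{theorem:distribution} with $m=\lfloor\epsilon n^2\rfloor$ and with $m=\lceil\epsilon n^2\rceil$.

(II) The sums are supermultiplicative in $n$, because $\nu$ is multiplicative under skew sums (Lemma~\ref{lemma:product}). So the limit exists. It is finite because
\[\sum_{w\in S_n}\nu_w^{-s}\leq\sum_{m=1}^{n^2}2^{-s(m-1)}F(n,m)\leq 2^{s+13n}(1-2^{-s})^{-n-1}.\qedhere\]
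\end{proof}

The $132$-bound has been refined using longer patterns by Y.~Gao \cite{Gao} and by P.~L.~Guo and Z.~Lin \cite{GuoLin}; see also \cite{BGGL,Dennin,MT}. A linear combination of finitely many pattern counts is only polynomially large in $n$, so such bounds do not reach the range of Theorem~\ref{theorem:distribution}. The closest relative of Theorem~\ref{theorem:fixed} is the enumeration of permutations with a fixed value of $\eta_w$, due to B\'ona \cite{Bona97} and to T.~Mansour and A.~Vainshtein \cite{MV}. Our atoms play the role of the kernel permutations of \cite{MV}. Primes appear because $\nu_w$ is a product over the atoms of $w$, while $\eta_w$ is a sum.

We do not determine the best constants in Theorems~\ref{theorem:distribution} and~\ref{theorem:island}. In particular, our results say nothing new about the largest value of $\nu_w$, which is studied in \cite{APP,MPP}.

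\section{Background on Partial Permutations and Pipe Dreams}
\label{section:background}

General references for this section are \cite[Ch.~2]{Manivel} and \cite[Ch.~15--16]{MS}. A {\bf partial permutation} is a $k\times l$ matrix $M$ of $0$'s and $1$'s with at most one $1$ in each row and each column. We allow $k=0$ or $l=0$. A permutation $w\in S_n$ is identified with the $n\times n$ matrix that has $1$'s in the positions $(i,w(i))$.

The {\bf Rothe diagram} $D(M)$ consists of the positions $(i,j)$ that have no $1$ weakly to their left in row $i$ and no $1$ weakly above them in column $j$. Its elements are called {\bf boxes}. One can recover $M$, row by row, from its size and its diagram. Let $r_M(i,j)$ be the number of $1$'s in the northwest $i\times j$ submatrix of $M$. The {\bf rank} of a box $(i,j)$ is $r_M(i,j)$.

Boxes that share an edge have the same rank, and each connected component of $D(M)$ is a translate of a Young diagram. The boxes of rank zero form a Young diagram $\lambda(M)$, possibly empty, in the northwest corner. The remaining components are the {\bf islands}. The southeast corners of the components are the {\bf essential boxes}. Put
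\[\eta(M):=\sum_{(i,j)\in D(M)}r_M(i,j).\]
For a permutation $w$ we have $\eta(w)=\eta_w$ \cite[Lemma~3.1]{Weigandt}.

A {\bf pipe dream} is a finite set $\mathcal P\subset\mathbb Z_{>0}\times\mathbb Z_{>0}$. The {\bf reading order} runs through the rows from top to bottom, and through each row from right to left. The {\bf word} of $\mathcal P$ lists the numbers $i+j-1$, for $(i,j)\in\mathcal P$, in reading order. Let $\RP(w)$ be the set of pipe dreams whose word is a reduced word for $w$.

\begin{theorem}[{\cite{BB,BJS}; \cite[Lemma~3.4]{Weigandt}}]
\label{theorem:pipes}
We have $\nu_w=\#\RP(w)$. The map $(i,j)\mapsto(i,j-r_w(i,j))$ left justifies the boxes in each row of $D(w)$, keeping their order, and its image lies in $\RP(w)$.
\end{theorem}

This image is the {\bf bottom pipe dream} of $w$.

The {\bf matrix Schubert variety} $X_M$ is the set of complex $k\times l$ matrices whose northwest $i\times j$ submatrix has rank at most $r_M(i,j)$ for all $i$ and $j$. Let $\nu(M)$ be the degree of this affine cone.

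\begin{theorem}[{\cite{Fulton,KM}; see \cite[Ch.~15]{MS}}]
\label{theorem:degree}
The variety $X_M$ is already defined by the rank conditions at the boxes of $D(M)$, and even by those at the essential boxes. Every $M$ is the northwest corner of a permutation $w$ with $D(w)=D(M)$, and then $\nu(M)=\nu_w$.
\end{theorem}

In particular, the $132$-bound holds for partial permutations:
\begin{equation}
\label{eqn:132}
\nu(M)\geq\eta(M)+1.
\end{equation}

\section{Proof of Theorem~\ref{theorem:island}}
\label{section:island}

The proof of the $132$-bound in \cite{Weigandt} starts from the bottom pipe dream and slides the element coming from a box of rank $r$ a total of $r$ steps to the northeast. We will stop each element about halfway, where many of them can move independently.

Fix $w$. For a box $\beta=(i,j)$ of rank $r$, put $a(\beta):=i+j-r-1$. By Theorem~\ref{theorem:pipes}, listing these numbers in reading order gives a reduced word for $w$. Call a pair of boxes $\beta=(i,j)$ and $\beta'=(i',j')$ {\bf linked} if $\beta$ comes before $\beta'$ in reading order and $|a(\beta)-a(\beta')|\leq1$. For such a pair, write $r$ and $r'$ for the two ranks, and let
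\[\Delta(\beta,\beta'):=\begin{cases}i'-i&\text{if } a(\beta')=a(\beta)-1,\\ i'-i-1&\text{otherwise.}\end{cases}\]

\begin{lemma}
\label{lemma:linked}
Let $(\beta,\beta')$ be linked.
\begin{enumerate}[label=(\Roman*)]
\item $\Delta(\beta,\beta')\geq\max(0,r'-r)$.
\item If $r=r'$ and $\Delta(\beta,\beta')=0$, then the two boxes lie in the same component, and $\beta'$ is weakly southwest of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) If $i'=i$, then $j'<j$. Hence $r'\leq r$ and $a(\beta')=a(\beta)-1$, and the claim holds.

Now let $i'>i$, so that $\Delta(\beta,\beta')\geq i'-i-1\geq0$. Since $\beta'$ is a box, no $1$ in row $i'$ or column $j'$ is counted by $r'$. If $j'>j$, this gives $r'-r\leq(i'-i-1)+(j'-j-1)$. Then $a(\beta')\geq a(\beta)+2$, which is impossible for a linked pair. So $j'\leq j$, and
\[r'-r\leq r_w(i',j')-r_w(i,j')\leq i'-i-1.\]

(II) The hypotheses force $\beta'$ to be one of $(i,j-1)$, $(i+1,j)$ and $(i+1,j-1)$. In the first two cases the boxes share an edge. In the third, $w(i)>j$ and $w^{-1}(j-1)>i+1$. So $(i,j-1)$ is a box, and it shares an edge with both.
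\end{proof}

A {\bf shift} is a function $s:D(w)\to\mathbb Z$ such that $0\leq s(\beta)\leq r_w(\beta)$ for every box, and
\begin{equation}
\label{eqn:shift}
s(\beta')-s(\beta)\leq\Delta(\beta,\beta')\qquad\text{for every linked pair.}
\end{equation}

\begin{lemma}
\label{lemma:shift}
The number of shifts is at most $\nu_w$.
\end{lemma}

\begin{proof}
Given a shift $s$, move each box $\beta=(i,j)$ of rank $r$ to the position
\[(i-s(\beta),\ j-r+s(\beta)).\]
Both coordinates are positive, because $r<\min(i,j)$. This position contributes the letter $a(\beta)$ to the word of a pipe dream.

Let $(\beta,\beta')$ be linked. By (\ref{eqn:shift}), $\beta'$ lands in a row weakly below the new row of $\beta$, and strictly below it unless $a(\beta')=a(\beta)-1$. In either case $\beta$ is still read before $\beta'$. So the new positions are distinct. Their word is a rearrangement of the word of the bottom pipe dream that keeps the order of any two letters differing by at most one. The two words therefore differ by commutations, and the new pipe dream lies in $\RP(w)$.

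The boxes with a given value of $a(\beta)$ keep their order. So we can tell which box went to which position, and the pipe dream determines $s$.
\end{proof}

A {\bf filling} of an island $C$ is a function $\sigma:C\to\{0,1\}$ such that $\sigma(\beta')\leq\sigma(\beta)$ whenever $\beta'$ is weakly southwest of $\beta$. Let $g(C)$ be the number of fillings. Two islands are {\bf near} each other if they meet rows $i$ and $i'$, respectively, with $|i-i'|\leq2$.

\begin{proposition}
\label{prop:independent}
Let $S$ be a set of islands of $w$. Suppose that no two islands of $S$ that are near each other have ranks differing by exactly one. Then $\nu_w\geq\prod_{C\in S}g(C)$.
\end{proposition}

\begin{proof}
Choose a filling $\sigma_C$ for each $C\in S$. For a box $\beta$ of rank $r$, define
\[s(\beta):=\begin{cases}\lceil r/2\rceil-1+\sigma_C(\beta)&\text{if }\beta\in C\in S,\\ \lfloor r/2\rfloor&\text{otherwise.}\end{cases}\]
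Different choices give different functions, so by Lemma~\ref{lemma:shift} it is enough to show that $s$ is a shift. Islands have positive rank, so $0\leq s(\beta)\leq r$. We also have $\lceil r/2\rceil-1\leq s(\beta)\leq\lceil r/2\rceil$ for every box.

Let $(\beta,\beta')$ be linked. Put $e=r'-r$ and $\Delta=\Delta(\beta,\beta')$. Then
\begin{equation}
\label{eqn:crude}
s(\beta')-s(\beta)\leq\lceil r'/2\rceil-\lceil r/2\rceil+1\leq\lceil e/2\rceil+1.
\end{equation}
If $|e|\geq2$, the right side is at most $\max(0,e)$, and (\ref{eqn:shift}) follows from Lemma~\ref{lemma:linked}(I).

If $e=0$, then (\ref{eqn:crude}) settles the case $\Delta\geq1$. The case $\Delta=0$ follows from Lemma~\ref{lemma:linked}(II) and the definition of a filling.

Finally, let $e=\pm1$. By (\ref{eqn:crude}) we may assume $\Delta\leq1$, so $i'-i\leq2$. By the hypothesis on $S$, one of the two boxes lies in no island of $S$. So $s(\beta)=\lceil(r-1)/2\rceil$ or $s(\beta')=\lceil(r'-1)/2\rceil$. Substituting either equality into the first estimate of (\ref{eqn:crude}) gives
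\[s(\beta')-s(\beta)\leq(e+1)/2=\max(0,e)\leq\Delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:island}]
Apply Proposition~\ref{prop:independent} to the islands of odd rank and to the islands of even rank. Multiplying the two results gives $\nu_w^2\geq\prod_Cg(C)$.

Putting $1$'s in the top $c$ rows of $C$ and $0$'s elsewhere gives a filling for each $0\leq c\leq h(C)$. So
\begin{equation}
\label{eqn:height}
g(C)\geq h(C)+1.
\end{equation}

Now suppose that $C$ has $c$ essential boxes. Then its shape contains the staircase $(c,c-1,\ldots,1)$. Any infinite lattice path that starts at the northwest corner of $C$ and takes steps south and east gives a filling, with $1$'s on its northeast side. Each of the first $c$ steps starts at the northwest corner of a box of the staircase, and the entry of that box tells us the direction of the step. So $g(C)\geq2^c$.
\end{proof}

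\section{Proof of Theorem~\ref{theorem:fixed}}
\label{section:fixed}

We first define a product of partial permutations. Let $M$ be $k\times l$ and let $M'$ be $k'\times l'$. Put
\[M*M':=\begin{pmatrix}0&M\\ M'&Z\end{pmatrix}.\]
Here $Z$ is the $k'\times l$ matrix with a $1$ where the $c$th zero row of $M'$ meets the $c$th zero column of $M$, for every $c$ such that both exist, and with $0$'s elsewhere. For permutations, $Z=0$ and $*$ is the skew sum.

The diagram of $M*M'$ consists of the whole northwest block, a copy of $D(M)$ in the northeast block, and a copy of $D(M')$ in the southwest block. It has no box in the southeast block. Since a partial permutation is determined by its size and its diagram, $*$ is associative.

\begin{lemma}
\label{lemma:product}
$\nu(M*M')=\nu(M)\nu(M')$.
\end{lemma}

\begin{proof}
Impose the rank conditions at the boxes of $D(M*M')$, as in Theorem~\ref{theorem:degree}. Those in the northwest block say that this block vanishes. Once it does, the others become the conditions that define $X_M$ in the northeast block and $X_{M'}$ in the southwest block. So $X_{M*M'}$ is the product of $X_M$, $X_{M'}$ and a linear space. The degree of a product of cones is the product of the degrees.
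\end{proof}

A partial permutation is {\bf irreducible} if it is not the $0\times0$ matrix and is not a product of two factors different from the $0\times0$ matrix. Two examples are the $0\times1$ matrix $U$ and the $1\times0$ matrix $V$. All other irreducibles will be called {\bf atoms}.

\begin{lemma}
\label{lemma:atoms}
\begin{enumerate}[label=(\Roman*)]
\item Every partial permutation is a product of irreducibles in exactly one way.
\item If $M$ is a $k\times l$ atom, then $\nu(M)\geq2$ and $k+l\leq4\nu(M)^2$.
\item For every $d\geq2$ there is an atom $M$ with $\nu(M)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Let $N$ be a $k\times l$ partial permutation. Take a lattice point $(a,c)$ with $0\leq a\leq k$ and $0\leq c\leq l$. Say that a box $(i,j)$ {\bf covers} this point if $i>a$ and $j>c$. Call the point a {\bf cut} if the northwest $a\times c$ block lies in $D(N)$ and no box covers it.

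A factorization $N=M*M'$ gives a cut. Conversely, given a cut, let $M$ and $M'$ be the northeast and southwest blocks of $N$. Then $M*M'$ has the same diagram as $N$, so it equals $N$.

If $(a,c)$ and $(a',c')$ were cuts with $a<a'$ and $c<c'$, then $(a',c')$ would be a box covering $(a,c)$. So the cuts are linearly ordered from $(0,l)$ in the northeast to $(k,0)$ in the southwest. The description of $D(M*M')$ shows that the cuts of $M*M'$ are those of $M$ followed by those of $M'$. Therefore cutting at all of the cuts gives a factorization into irreducibles, and it is the only one.

(II) Let $\lambda=\lambda(M)$ and $\eta=\eta(M)$. The boundary of $\lambda$ is a lattice path from $(0,l)$ to $(k,0)$. It has $k+l-1\geq1$ interior vertices. None is a cut, so each is covered by a box, which must have positive rank. In particular $\eta\geq1$, and $\nu(M)\geq2$ by (\ref{eqn:132}).

There are at most $\eta$ boxes of positive rank. Let $(i,j)$ be one of them, and let $\lambda'_j$ be the length of column $j$ of $\lambda$. A vertex $(a,c)$ of the path that is covered by $(i,j)$ satisfies $\lambda'_j\leq a<i$ and $\lambda_i\leq c<j$. So there are fewer than $(i-\lambda'_j)+(j-\lambda_i)$ such vertices.

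Column $j$ has no $1$ in the first $i$ rows. Hence each row $a$ with $\lambda'_j<a\leq i$ has either a box of positive rank in column $j$, or a $1$ to the left of column $j$. This gives $i-\lambda'_j\leq\eta+r_M(i,j)\leq2\eta$. By symmetry, $j-\lambda_i\leq2\eta$. Thus $k+l-1\leq4\eta^2$, and the claim follows from (\ref{eqn:132}).

(III) Take the $2\times d$ matrix whose only $1$ is in position $(1,1)$. Here $\lambda$ is empty, and the box $(2,d)$ covers every interior vertex of its boundary. So this is an atom. Its variety consists of the $2\times d$ matrices of rank at most one, and has degree $d$.
\end{proof}

We now view the irreducibles as the steps of a walk on $\mathbb Z_{\geq0}$. Let $M$ be a $k\times l$ irreducible with $\rho$ entries equal to $1$. Its {\bf length} is $k+l$. It is {\bf allowed} at height $y$ if $y\geq k-\rho$, and it leads from height $y$ to height $y+l-k\geq0$. So $U$ and $V$ are the usual up and down steps. A {\bf walk} is a sequence of steps, each allowed at the height where it starts.

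\begin{lemma}
\label{lemma:walks}
Factorization is a bijection from $S_n$ to the set of walks of total length $2n$ from height $0$ to height $0$. The value $\nu_w$ is the product of $\nu(M)$ over the atoms $M$ in the walk of $w$.
\end{lemma}

\begin{proof}
A product $N*M$ has no zero row if and only if $N$ has no zero row and $N$ has at least as many zero columns as $M$ has zero rows. If $N$ has no zero row, then its number of zero columns is its number of columns minus its number of rows. This is the height reached by its factors. Since $M$ has $k-\rho$ zero rows, induction shows that a product of irreducibles has no zero row exactly when the factors form a walk starting at height $0$.

The product is $n\times n$ exactly when this walk has length $2n$ and ends at height $0$. A square partial permutation with no zero row is a permutation. The last statement follows from Lemma~\ref{lemma:product}, since $\nu(U)=\nu(V)=1$.
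\end{proof}

For a prime $p$, define
\begin{equation}
\label{eqn:kappa}
\kappa_p:=2\sum_{M}2^{-(k+l)},
\end{equation}
where the sum is over the atoms $M$ with $\nu(M)=p$, and $k\times l$ is the size of $M$. By Lemma~\ref{lemma:atoms}, the sum is finite and nonempty. We count walks by a version of the kernel method; see \cite{BF}.

\begin{proof}[Proof of Theorem~\ref{theorem:fixed}]
The case $d=1$ is known, so fix $d>1$ and let $\Omega=\sum_p\alpha_p$. Let $R$ be the commutative $\mathbb Q$-algebra with a basis $\langle c\rangle$ indexed by the divisors $c$ of $d$. Its product is $\langle c\rangle\langle c'\rangle=\langle cc'\rangle$, where $\langle c\rangle:=0$ if $c$ does not divide $d$. Let $\mm$ be the ideal spanned by the $\langle c\rangle$ with $c>1$. Then $\mm^{\Omega+1}=0$.

Give a $k\times l$ irreducible $M$ the weight $\wt(M)=\langle\nu(M)\rangle z^{k+l}$. By Lemma~\ref{lemma:atoms}, only finitely many atoms have nonzero weight, and these weights lie in $\mm[z]$. Let $\psi_y\in R[[z]]$ be the sum, over all walks from height $y$ to height $0$, of the product of the weights of the steps. By Lemma~\ref{lemma:walks}, the coefficient of $\langle d\rangle$ in $\psi_0$ is $\sum_nf_d(n)z^{2n}$.

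For a sequence $(\phi_y)_{y\geq-1}$ and for $y\geq0$, put
\[(L\phi)_y:=\phi_y-z\phi_{y+1}-z\phi_{y-1}-\sum_{M}\wt(M)\,\phi_{y+l-k},\]
where the sum is over the atoms allowed at height $y$. Set $\psi_{-1}:=z^{-1}$, to account for the empty walk. Sorting the walks by their first step then shows that $L\psi=0$.

\smallskip
\noindent\emph{Step 1: a geometric solution for large $y$.}
Transposition permutes the atoms and preserves their weights. So there is a polynomial $q$ with coefficients in $\mm[z]$ such that
\[\sum_{M\text{ an atom}}\wt(M)\,X^{l-k}=q(X+X^{-1}).\]
Since $\mm$ is nilpotent, the iteration $v\mapsto(1-q(v))/z$, started at $z^{-1}$, stabilizes. It gives $v\in R[z^{\pm1}]$ with $zv=1-q(v)$ and $v\equiv z^{-1}$ modulo $\mm$. Define
\[\gamma:=1-z^2v^2=2q(v)-q(v)^2,\qquad \Sigma:=\sum_{i=0}^{\Omega}\binom{1/2}{i}(-\gamma)^i(1-4z^2)^{1/2-i}.\]
Then $\gamma\in\mm[z^{\pm1}]$, and $\Sigma^2=1-4z^2-\gamma=z^2(v^2-4)$ in $R((z))$. Therefore
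\[u:=\tfrac12(v-\Sigma/z)\]
satisfies $u^2-vu+1=0$. It follows that $A:=R[z^{\pm1}]+R[z^{\pm1}]u$ is a ring that contains $u^{-1}=v-u$. Modulo $\mm$, the element $u$ equals
\[u_0:=\frac{1-\sqrt{1-4z^2}}{2z}\in z\mathbb Q[[z]].\]
Since $1=z(u+u^{-1})+q(u+u^{-1})$, applying $L$ to the sequence $(u^y)$ leaves only the terms of the atoms that are not allowed at height $y$. The result is a finitely supported sequence with entries in $\mm A$.

\smallskip
\noindent\emph{Step 2: the correction near height $0$.}
View $L$ as an $A$-linear map from finitely supported sequences $(\phi_y)_{y\geq-1}$ over $A$ to finitely supported sequences indexed by $y\geq0$. Without the sum over atoms this map is a bijection, since we can solve for $\phi_{y-1}$ from the top down. The sum over atoms has coefficients in the nilpotent ideal $\mm A$, so $L$ is a bijection too.

Hence there is a sequence $\phi$ with $L\phi=0$, such that $\phi_y-u^y$ lies in $\mm A$ for all $y$ and vanishes for large $y$. In particular, $\phi_{-1}$ is a unit of $A$.

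Put $\chi_y=\psi_y-\phi_y/(z\phi_{-1})$. Then $L\chi=0$ and $\chi_{-1}=0$. The orders of the $\chi_y$ in $z$ are bounded below, because for $y\geq\Omega$ we have
\[u^y=\sum_{i=0}^{\Omega}\binom yi u_0^{y-i}(u-u_0)^i.\]
The equation $(L\chi)_y=0$ writes $\chi_y$ as a combination of terms of $\chi$ with coefficients divisible by $z$. So there is no nonzero term of least order, and $\chi=0$.

We conclude that $\psi_0=\phi_0/(z\phi_{-1})$ lies in $u/z+\mm A$. Thus
\begin{equation}
\label{eqn:psi}
\psi_0=B_1-B_2\Sigma,\quad\text{where } B_1,B_2\in R[z^{\pm1}]\text{ and } B_2\equiv\frac1{2z^2}\pmod{\mm}.
\end{equation}

\smallskip
\noindent\emph{Step 3: coefficients.}
Taking the coefficient of $\langle d\rangle$ in (\ref{eqn:psi}) gives
\begin{equation}
\label{eqn:gf}
\sum_nf_d(n)z^{2n}=P_1(z)+P_2(z)(1-4z^2)^{1/2-\Omega}
\end{equation}
with $P_1,P_2\in\mathbb Q[z^{\pm1}]$. Both are even functions, because the left side is even and $\sqrt{1-4z^2}\notin\mathbb Q(z)$. For each integer $a$, the coefficient of $z^{2n}$ in $z^{2a}(1-4z^2)^{1/2-\Omega}$ is $(-4)^{n-a}\binom{1/2-\Omega}{n-a}$. For large $n$, this is $\Cat_n$ times a rational function of $n$. This proves the first statement.

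Only the term $i=\Omega$ of $\Sigma$ contributes to $P_2(1/2)$. Modulo $\mm^2$ we have $\gamma\equiv2q(z^{-1})$, and $\langle c\rangle\equiv0$ for composite $c$. So by (\ref{eqn:kappa}),
\[\gamma|_{z=1/2}\equiv\sum_{p\mid d}\kappa_p\langle p\rangle\pmod{\mm^2}.\]
Put $K=\prod_p\kappa_p^{\alpha_p}/\alpha_p!$. Since $\mm^{\Omega+1}=0$, we obtain
\[P_2(1/2)=-2(-1)^{\Omega}\binom{1/2}{\Omega}\Omega!\,K=\frac{\Gamma(\Omega-1/2)}{\sqrt\pi}\,K.\]
The coefficient of $z^{2n}$ in $(1-4z^2)^{1/2-\Omega}$ is asymptotic to $4^nn^{\Omega-3/2}/\Gamma(\Omega-1/2)$. Therefore (\ref{eqn:gf}) gives
\[f_d(n)\sim K\,\frac{4^nn^{\Omega-3/2}}{\sqrt\pi}\sim Kn^{\Omega}\Cat_n.\qedhere\]
\end{proof}

\begin{example}
If $\nu_w$ is a prime $p$, then the walk of $w$ has exactly one atom. The walks from $0$ to $y$ with steps $U$ and $V$ have generating function $u_0^{y+1}/z$, and so do those from $y$ to $0$. Hence a $k\times l$ atom with $\rho$ entries equal to $1$ contributes
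\[z^{k+l-2}\sum_{y\geq k-\rho}u_0^{2y+l-k+2}=\frac{z^{k+l-1}u_0^{k+l-2\rho+1}}{\sqrt{1-4z^2}}.\]
Using $u_0^c/\sqrt{1-4z^2}=\sum_i\binom{2i+c}{i}z^{2i+c}$, we find
\[f_p(n)=\sum_{M}\binom{2n+1-k-l}{n+\rho-k-l},\]
where the sum is over the atoms with $\nu(M)=p$.

Suppose that $M$ is an atom with $\nu(M)\leq3$. Then $\eta(M)\leq2$ by (\ref{eqn:132}). Two islands would both have rank one, and Proposition~\ref{prop:independent} would give $\nu(M)\geq4$. So there is one island, and it is a box of rank one, a domino of rank one, or a box of rank two. The atoms of these kinds are
\[\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&0&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix},\quad
\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.\]
The first has $\nu=2$ and the others have $\nu=3$. This gives the values of $f_2$, $f_3$, $\kappa_2$ and $\kappa_3$ stated in the introduction.
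\end{example}

\section{Proof of Theorem~\ref{theorem:distribution}}
\label{section:distribution}

The {\bf profile} of $w\in S_n$ is the sequence $(t_1,\ldots,t_n)$, where $t_i$ is the number of islands that meet row $i$. The next lemma is a form of the encoding of J.~Fran\c con and G.~Viennot \cite{FV}.

\begin{lemma}
\label{lemma:profile}
At most $\Cat_n$ permutations in $S_n$ have any given profile.
\end{lemma}

\begin{proof}
For $1\leq i\leq n+1$, let $A_i=\{0\}\cup\{w(i),\ldots,w(n)\}$. Split $A_i$ into {\bf runs}, meaning maximal sets of consecutive integers. Number the runs $0,1,2,\ldots$ from left to right.

The boxes in row $i$ of $D(w)$ occupy the columns $j\in A_i$ with $0<j<w(i)$. Those in run $0$ have rank zero, and the rank increases strictly from each run to the next. So $t_i$ is the number of runs, other than run $0$, that contain an element less than $w(i)$. Consequently $w(i)$ lies in run $t_i$ if $w(i)-1\in A_i$, and in run $t_i+1$ otherwise.

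For each $i\leq n$, record two steps. The first is up if $w(i)-1\in A_i$ and down otherwise. The second is up if $w(i)+1\in A_i$ and down otherwise. After $2(i-1)$ steps, the height is twice the number of runs of $A_i$ other than run $0$. If this height is zero, the next step is up. Since $A_{n+1}=\{0\}$, we have recorded a Dyck path with $2n$ steps.

It remains to recover $w$ from this path and the profile. Write $w^{-1}(j)$ in position $j$ for each $j\notin A_i$, and replace each run of $A_i$ by a single blank $\square$. For $i=1$, this word is one blank. To pass from $i$ to $i+1$, we replace one blank by
\[\square\,i\,\square,\qquad\square\,i,\qquad i\,\square,\qquad\text{or}\qquad i.\]
The two recorded steps tell us which replacement to make. Together with $t_i$, they also tell us which blank to replace. The final word is a blank followed by $w^{-1}$.
\end{proof}

\begin{lemma}
\label{lemma:countprofiles}
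Let $m\geq1$. The permutations $w\in S_n$ with $\nu_w\leq2^m$ have at most $\min(8^n,2^{11m})\binom{n+m}{n}$ different profiles.
\end{lemma}

\begin{proof}
The rows met by an island form an interval, and the profile is the sum of the indicator functions of these intervals. By Theorem~\ref{theorem:island},
\begin{equation}
\label{eqn:budget}
\prod_C\bigl(h(C)+1\bigr)\leq4^m.
\end{equation}
In particular, there are at most $2m$ islands. With $t_0=0$, it follows that $\sum_{i=1}^n|t_i-t_{i-1}|\leq4m$. Choosing the absolute values and the signs of these differences bounds the number of profiles by
\[2^n\binom{n+4m}{n}\leq8^n\binom{n+m}{n}.\]

For the other bound, go through the islands in order of increasing $h(C)$. Select an island if it is not near any island already selected. The set $S$ of selected islands satisfies the hypothesis of Proposition~\ref{prop:independent}. So by (\ref{eqn:height}), $\#S\leq m$. The top rows of the islands in $S$ are distinct, and the number of possibilities for this set of rows is at most
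\[\sum_{a\leq m}\binom na\leq\binom{n+m}{n}.\]

Give each island $C$ a {\bf leader}. If $C\in S$, then $C$ is its own leader. Otherwise, its leader is an island $C'\in S$ that is near $C$ and has $h(C')\leq h(C)$. The top rows of $C$ and its leader differ by at most $h(C)+1$.

List the leaders from top to bottom, each followed by the other islands that it leads. For each island in this list, record $h(C)$, the signed difference of top rows, and whether or not it is a leader. The list of records and the set of top rows of $S$ together determine all of the intervals, and hence the profile.

There are at most $2(2h+3)\leq5(h+1)$ possible records with $h(C)=h$. By (\ref{eqn:budget}), each list that occurs satisfies $1\leq4^{5m}\prod_C(h(C)+1)^{-5}$. Since $5\sum_{h\geq1}(h+1)^{-4}<1/2$, the number of such lists is at most
\[4^{5m}\sum_{a\geq0}\Bigl(5\sum_{h\geq1}(h+1)^{-4}\Bigr)^{a}\leq2^{10m+1}\leq2^{11m}.\qedhere\]
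\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:distribution}]
The upper bound follows from Lemmas~\ref{lemma:profile} and~\ref{lemma:countprofiles}. For the lower bound we consider three ranges of $m$.

Suppose that $m<n/10$. Take a Dyck path with $2(n-2m)$ steps. It has $n-2m$ vertices that are reached after an odd number of steps, and these have positive height. Choose $m$ of them, and at each one insert the atom $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. This atom is allowed at any positive height, does not change the height, has length $4$, and has $\nu=2$. By Lemma~\ref{lemma:walks}, we obtain distinct permutations in $S_n$ with $\nu_w=2^m$. Therefore
\[F(n,m)\geq\Cat_{n-2m}\binom{n-2m}{m}\geq16^{-m}\Cat_n\Bigl(\frac{n-3m}{n}\Bigr)^m\binom{n+m}{m}\geq2^{-5m}\Cat_n\binom{n+m}{n}.\]

Suppose next that $n/10\leq m\leq n$. Then $\binom{n+m}{m}\leq(11e)^m\leq2^{5m}$, and it is enough to note that $F(n,m)\geq\Cat_n$.

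Finally, suppose that $n\leq m\leq n^2$. Let $b=\lfloor m/n\rfloor$, and write $n=ab+b'$ with $0\leq b'<b$. Form the skew sum of $a$ arbitrary elements of $S_b$ and one arbitrary element of $S_{b'}$. By Lemma~\ref{lemma:product}, the result $w$ satisfies
\[\log_2\nu_w\leq a\binom b2+\binom{b'}2\leq nb\leq m.\]
Hence
\[F(n,m)\geq(b!)^a\,b'!\geq(b/e)^n(b'/b)^{b'}\geq(b/e^2)^n,\]
where the last step uses $(b'/b)^{b'}\geq e^{-b}\geq e^{-n}$. On the other hand,
\[\Cat_n\binom{n+m}{n}\leq4^n\bigl(e(b+2)\bigr)^n\leq(12eb)^n.\]
Since $12e^3<2^8$, this completes the proof.
\end{proof}

\end{document}
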